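\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ball}{\mathcal B}
\newcommand{\Avg}{\mathcal M}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the dimension-free maximal inequality\\
for discrete Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
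We give a short proof that the maximal average over all Euclidean balls in
$\Z^d$ is bounded on $\ell^p$, $1<p\le\infty$, independently of $d$.  This
theorem is due to Hormozi, Niksi\'nski and Wr\'obel, and was also proved by
Jin and Su.  A band-limited majorant dominates each ball average by an
integral of discrete Gaussians with nearly real parameters.  Jacobi's triple
product and Doob's inequality control the real Gaussians, and Plancherel's
theorem controls the complex ones.  The argument needs no asymptotic
expansion, no exponential sum estimate, and no earlier dimension-free
theorem on ball or Gaussian averages.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $f$ be a function on $\R^d$, and consider the supremum of the means of
$|f|$ over all Euclidean balls centred at a given point.  Stein showed that
this maximal operator is bounded on $L^p(\R^d)$, $1<p\le\infty$, by a constant
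depending on $p$ alone \cite{Stein,SteinStromberg}.  For $p>3/2$ the same
holds for every symmetric convex body, by work of Bourgain
\cite{Bourgain-L2,Bourgain-Lp} and Carbery \cite{Carbery}.  All $p>1$ were
reached by M\"uller \cite{Muller} for $\ell^q$ balls with $q<\infty$, and by
Bourgain \cite{Bourgain-cube} for cubes.

On the lattice the corresponding averages are
\[
 \Avg_tf(x)=\frac1{|\Ball_t|}\sum_{y\in\Ball_t}f(x-y),
 \qquad
 \Ball_t=\{y\in\Z^d:|y|\le t\},\qquad t\ge0.
\]
Here the shape of the body matters more.  Bourgain, Mirek, Stein and Wr\'obel
\cite{BMSW-cubes} found ellipsoids whose discrete maximal operators have
unbounded norms as $d\to\infty$.  In the 1990s Stein had asked whether
$\sup_t|\Avg_tf|$ obeys a dimension-free bound on $\ell^2(\Z^d)$.  Such bounds
were first obtained for restricted sets of radii: dyadic radii
\cite{BMSW-dyadic}, radii $t\ge Cd$ \cite{BMSW-large}, and radii
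$t\le d^{1/2-\varepsilon}$ \cite{NW}.  Mirek, Szarek and Wr\'obel \cite{MSW}
treated normalized discrete Gaussians in place of balls, for all $p>1$.  The
question was answered in 2026, for all $p>1$, by Hormozi, Niksi\'nski and
Wr\'obel \cite{HNW}.  Jin and Su \cite{JinSu} proved the same theorem by a
related method, and they assign the credit for it to \cite{HNW}.

The purpose of this paper is to give a simpler proof of that theorem.  We
write $p'=p/(p-1)$, with $\infty'=1$.

\begin{theorem}[Dimension-free bound over all radii]
\label{thm:main}
There is an absolute constant $C$ such that, for all $1<p\le\infty$, all
$d\ge1$ and all $f\in\ell^p(\Z^d)$,
\[
 \left\|\sup_{t\ge0}|\Avg_tf|\right\|_{\ell^p(\Z^d)}
 \le C(p')^{3/2}\|f\|_{\ell^p(\Z^d)}.
\]
\end{theorem}

\begin{remark}[Comparison with the earlier proofs]
\label{rem:comparison}
Both \cite{HNW} and \cite{JinSu} approximate the Fourier multiplier of the
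ball.  They write it as a Cauchy integral of theta functions, expand to
arbitrary order at two saddle points, estimate the remaining arcs, and turn
the correction terms into Gaussians by finite differences.  They then quote
the Gaussian maximal theorem of \cite{MSW} and the large-radius theorem of
\cite{BMSW-large}, which itself rests on Stein's continuous theorem.

We majorize the kernel instead of approximating the multiplier.  The majorant
involves only a short arc near the positive axis, so the second saddle and
the remaining arcs never occur.  A single interpolation replaces the
expansions and the finite differences.  The Gaussian maximal inequality is
proved here, with constant $p'$, and large radii need no separate treatment.
On the other hand, our argument does not give the multiplier approximations
of \cite{HNW,JinSu}, the spherical theorem of \cite{HNW}, or the variational
estimates of \cite{MSW}.

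Several ingredients are borrowed.  The comparison of lattice balls with
discrete Gaussians comes from \cite{HNW,JinSu}, as does the plan of
interpolating a decaying $\ell^2$ bound against a bound without decay.  The
use of Jacobi's product to bound complex theta quotients is from \cite{HNW},
and the decay estimate in Lemma~\ref{lem:multiplier} is essentially theirs.
The saddle parameter goes back to Mazo and Odlyzko \cite{MazoOdlyzko}, and
two-sided versions of the count in Proposition~\ref{prop:count} are part of
the analysis in \cite{HNW,JinSu}.  Lemma~\ref{lem:rota} is a case of Rota's
theorem \cite{Rota}.  The probabilistic reading of the triple product appears
in Kemp \cite{Kemp}, and averaging over randomly selected coordinates is a
device of Pisier \cite{Pisier} that Bourgain used for cubes
\cite{Bourgain-cube}.  The square function in
Proposition~\ref{prop:complex} follows the pattern of \cite{Bourgain-L2}.
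Band-limited majorants are a standard tool of analytic number theory; see
\cite{Vaaler}.  In $\R^d$, pointwise domination of balls by positive
Gaussians, with a loss depending on $d$, is used in
\cite{SteinStromberg,SpectorStockdale}.  To our knowledge, the new steps are
the martingale proof of Proposition~\ref{prop:real} and the domination in
Proposition~\ref{prop:domination}.
\end{remark}

\subsection{Squared radii and outline of the proof}

Only the integer $n=\lfloor t^2\rfloor$ affects $\Ball_t$, so we work with
the balls $B_n=\Ball_{\sqrt n}$ and the averages $M_n=\Avg_{\sqrt n}$.  Let
\[
 h(z)=\sum_{k\in\Z}z^{k^2},\qquad |z|<1.
\]
Given $n$, choose $\rho\in(0,1)$ so that $|y|^2$ has mean $n$ under the
probability measure $\rho^{|y|^2}/h(\rho)^d$, and put $\sigma=1-\rho$ and
$N=d\rho$.  When $n$ and $d$ exceed an absolute constant $n_0$, the
Berry--Esseen theorem gives
\[
 \frac{\one_{B_n}(y)}{|B_n|}
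 \lesssim\sqrt N\,\frac{\rho^{|y|^2}}{h(\rho)^d}\,
 e^{-\sigma\left||y|^2-n\right|}.
\]
We replace the last factor by a larger function of $\sigma(|y|^2-n)$ whose
Fourier transform is supported in a small fixed interval $[-\eta,\eta]$.
Fourier inversion and a change of variable absorb the factor $\sqrt N$ and
yield, for $f\ge0$,
\[
 M_nf\lesssim\int_{|u|\le\eta\sqrt N}|T_{n,u}f|\,du.
\]
Here $T_{n,u}$ is convolution with $z^{|y|^2}/h(\rho)^d$, where
$z=\rho e^{i\sigma u/\sqrt N}$.

For fixed $u$, the maximal function $T_u^*f=\sup_n|T_{n,u}f|$ satisfies
\begin{equation}
 \|T_u^*f\|_q\le q'\|f\|_q\quad(1<q<\infty),
 \qquad
 \|T_u^*f\|_2\lesssim e^{-cu^2}\|f\|_2.
 \label{eq:two-bounds}
\end{equation}
The first bound ignores the oscillation of the kernel.  It holds because the
real Gaussians are averages of families to which Rota's martingale argument
applies.  In the second, the decay comes from the scalar factor
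$(h(z)/h(\rho))^d$.  Interpolation leaves Gaussian decay in $u$ on $\ell^p$
for every $1<p\le2$, and integration in $u$ finishes the proof.

\paragraph{Organization.}
Section~\ref{sec:setup} fixes notation and lists the classical results that
we quote.  Section~\ref{sec:gaussians} proves maximal inequalities for real
and complex Gaussians, and Section~\ref{sec:count} bounds $|B_n|$ from below.
Section~\ref{sec:assembly} constructs the majorant and proves
Theorem~\ref{thm:main}.

\section{Notation and classical inputs}
\label{sec:setup}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and
$A\simeq B$ if also $B\lesssim A$.  In particular, these constants do not
depend on $d$, $n$, $\rho$ or $p$.  The norm of $\ell^p(\Z^d)$ is
$\|\cdot\|_p$.  We set
$\widehat f(\xi)=\sum_xf(x)e^{2\pi ix\cdot\xi}$ for $\xi\in\T^d=(\R/\Z)^d$,
and $\widetilde f(x)=f(-x)$.  Whenever a parameter $\rho\in(0,1)$ is in use,
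\[
 \sigma=1-\rho,\qquad \nu=\frac\rho{1-\rho},\qquad N=d\rho.
\]

\subsection{Results from the literature}

\paragraph{Jacobi's triple product.}
For $|z|<1$ and $x\in\R$,
\begin{equation}
 \sum_{k\in\Z}z^{k^2}e^{2\pi ikx}
 =\prod_{m\ge1}(1-z^{2m})
  \prod_{m\ge1\text{ odd}}(1+2z^m\cos2\pi x+z^{2m});
 \label{eq:jacobi}
\end{equation}
see \cite[\S21.3]{WW}.  Taking $x=0$ shows that $h$ has no zero in the unit
disc.

\paragraph{Doob's inequality.}
If $\mathcal F_1,\dots,\mathcal F_K$ is a monotone sequence of
$\sigma$-algebras, $Z$ is a bounded random variable and $1<p<\infty$, then
$\E\max_k|\E[Z\mid\mathcal F_k]|^p\le(p')^p\,\E|Z|^p$; see
\cite[Chapter~4]{Durrett}.

\paragraph{The Berry--Esseen theorem.}
Let $W_1,\dots,W_d$ be independent copies of a real random variable $W$ with
mean zero and variance $v>0$, and let $\Phi$ be the standard normal
distribution function.  By \cite[Chapter~XVI, \S5]{Feller},
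\begin{equation}
 \sup_{s\in\R}\left|\Prob(W_1+\dots+W_d\le s)
 -\Phi\!\left(\frac s{\sqrt{dv}}\right)\right|
 \le\frac{3\,\E|W|^3}{v^{3/2}\sqrt d}.
 \label{eq:berry-esseen}
\end{equation}

\paragraph{Interpolation.}
Let $(A_n)$ be a sequence of convolution operators with kernels in
$\ell^1(\Z^d)$.  If $f\mapsto\sup_n|A_nf|$ has norm at most $K_i$ on
$\ell^{p_i}$, $i=0,1$, then it has norm at most $K_0^{1-\theta}K_1^\theta$ on
$\ell^p$, where $1/p=(1-\theta)/p_0+\theta/p_1$ and $0\le\theta\le1$.  This is
the Riesz--Thorin theorem, applied to the linear operators
$f\mapsto(A_{n(x)}f(x))_{x\in\Z^d}$ for arbitrary functions $n(\cdot)$.

\paragraph{Fixed dimension.}
Counting measure on $\Z^d$ is doubling.  The Vitali covering lemma and
Marcinkiewicz interpolation therefore give the Hardy--Littlewood inequality
\begin{equation}
 \left\|\sup_{n\ge0}|M_nf|\right\|_p\le C(d)\,p'\|f\|_p,
 \qquad 1<p<\infty;
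 \label{eq:fixed-dimension}
\end{equation}
see \cite[Chapter~2]{Heinonen}.  We need it only for $d$ below an absolute
constant.

\section{Discrete Gaussians at real and complex parameters}
\label{sec:gaussians}

\begin{definition}[normalized Gaussian]
For $|z|<1$ let
\[
 g_z(y)=\frac{z^{|y|^2}}{h(z)^d}\quad(y\in\Z^d),
 \qquad G_zf=g_z*f,\qquad \Gamma_z=\widehat{g_z}.
\]
\end{definition}

For bounded $f$ and fixed $x$, the function $z\mapsto G_zf(x)$ is holomorphic
in the unit disc.  Since
$1+2\zeta\cos2\pi x+\zeta^2=(1+\zeta)^2-4\zeta\sin^2\pi x$, dividing
\eqref{eq:jacobi} by its value at $x=0$ gives
\begin{equation}
 \Gamma_z(\xi)=\prod_{j=1}^d\ \prod_{m\ge1\text{ odd}}
 \bigl(1-a(z^m)\sin^2\pi\xi_j\bigr),
 \qquad a(\zeta)=\frac{4\zeta}{(1+\zeta)^2}.
 \label{eq:product}
\end{equation}
Both maximal estimates of this section come from this formula.

\subsection{Real parameters: a martingale bound}

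\begin{lemma}[Rota's inequality for convolutions]
\label{lem:rota}
Let $\gamma_1,\dots,\gamma_K$ be probability measures on $\Z^d$, and let
$\mu_k=\gamma_1*\dots*\gamma_k$.  Then, for $1<p<\infty$,
\[
 \left\|\max_{1\le k\le K}|\widetilde\mu_k*\mu_k*f|\right\|_p
 \le p'\|f\|_p.
\]
\end{lemma}

\begin{proof}
Take independent random vectors $X_1,\dots,X_K$ with laws
$\gamma_1,\dots,\gamma_K$, and put $S_k=X_1+\dots+X_k$.  For each $y\in\Z^d$,
\[
 \E[f(y-S_K)\mid X_{k+1},\dots,X_K]=(\mu_k*f)(y-S_K+S_k).
\]
Apply Doob's inequality, sum over $y$, and substitute $x=y-S_K$ under the
expectation.  This gives
\[
 \sum_{x\in\Z^d}\E\max_k|(\mu_k*f)(x+S_k)|^p\le(p')^p\|f\|_p^p.
\]
Since $\E(\mu_k*f)(x+S_k)=(\widetilde\mu_k*\mu_k*f)(x)$, Jensen's inequality
completes the proof.
\end{proof}

\begin{proposition}[real Gaussian maximal inequality]
\label{prop:real}
For $1<p<\infty$ and $d\ge1$,
\[
 \left\|\sup_{0<\rho<1}|G_\rho f|\right\|_p\le p'\|f\|_p.
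\]
\end{proposition}

\begin{proof}
The function $a$ increases from $0$ to $1$ on $[0,1]$.  Let $U_{j,m}$, for
$1\le j\le d$ and odd $m\ge1$, be independent and uniform on $[0,1]$, and set
\[
 L_j(\rho)=\#\{m\text{ odd}:U_{j,m}\le a(\rho^m)\}.
\]
This is nondecreasing in $\rho$.  It is almost surely finite, because
$\sum_ma(\rho^m)<\infty$.  With $e_1,\dots,e_d$ the standard basis, define the
random probability measure
\[
 \mu_\rho=\beta_1^{*L_1(\rho)}*\dots*\beta_d^{*L_d(\rho)},
 \qquad \beta_j=\tfrac12(\delta_0+\delta_{e_j}).
\]
We have $|\widehat{\beta_j}(\xi)|^2=1-\sin^2\pi\xi_j$.  Hence, by independence
and \eqref{eq:product},
\[
 \E|\widehat{\mu_\rho}(\xi)|^2
 =\E\prod_{j=1}^d\prod_{m\text{ odd}}
  \bigl(1-\one_{\{U_{j,m}\le a(\rho^m)\}}\sin^2\pi\xi_j\bigr)
 =\Gamma_\rho(\xi).
\]
In other words, $g_\rho=\E(\widetilde\mu_\rho*\mu_\rho)$.

Fix $\rho_1<\dots<\rho_K$.  For almost every value of $(U_{j,m})$, the
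monotonicity of the $L_j$ shows that $\mu_{\rho_{k+1}}$ is the convolution of
$\mu_{\rho_k}$ with a probability measure.  Minkowski's inequality and
Lemma~\ref{lem:rota} then give
\[
 \left\|\max_k|G_{\rho_k}f|\right\|_p
 \le\E\left\|\max_k|\widetilde\mu_{\rho_k}*\mu_{\rho_k}*f|\right\|_p
 \le p'\|f\|_p.
\]
The full supremum follows by monotone convergence and continuity in $\rho$.
\end{proof}

\subsection{Complex parameters: an \texorpdfstring{$\ell^2$}{l2} bound}

For $0<\rho<1$ let $D_\rho$ be the closed disc $|z-\rho|\le2^{-8}\rho\sigma$.
It is contained in the open unit disc.

\begin{lemma}[multiplier estimate]
\label{lem:multiplier}
Let $z\in D_\rho$, $\xi\in\T^d\setminus\{0\}$ and
$\lambda=\nu\sum_{j=1}^d\sin^2\pi\xi_j$.  Then
\[
 |\Gamma_z(\xi)-\Gamma_\rho(\xi)|\lesssim\min(\lambda,\lambda^{-1}).
\]
\end{lemma}

\begin{proof}
Put $R=\rho+2^{-8}\rho\sigma$, so that $1-R\ge\sigma/2$, and put
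$\varepsilon_m=|z^m-\rho^m|\le2^{-8}\rho\sigma\,mR^{m-1}$.  From
$mR^{m-1}\le(1-R)^{-1}$ and $\sum_{m\ge1}mR^{m-1}=(1-R)^{-2}$ we get
\[
 \varepsilon_m\le\frac12,\qquad\sum_{m\ge1}\varepsilon_m\le\frac\nu{64}.
\]
In particular $\frac12\le|1+z^m|\le2$.  Therefore
\[
 |a(z^m)|\le16(\rho^m+\varepsilon_m),
 \qquad
 1-|1-a(z^m)|=\frac{4\operatorname{Re}z^m}{|1+z^m|^2}
 \ge\rho^m-16\varepsilon_m,
\]
where we used $1-a(\zeta)=(1-\zeta)^2/(1+\zeta)^2$.  The sum of $\rho^m$ over
odd $m$ is $\nu/(1+\rho)\in[\nu/2,\nu]$, so
\begin{equation}
 \sum_{m\text{ odd}}|a(z^m)|\le17\nu,
 \qquad
 \sum_{m\text{ odd}}\bigl(1-|1-a(z^m)|\bigr)\ge\frac\nu4.
 \label{eq:a-sums}
\end{equation}
For complex $w$ and $0\le s\le1$,
\[
 |1-ws|\le1-s+s|1-w|\le\exp\bigl(-s(1-|1-w|)\bigr).
\]
Thus \eqref{eq:product} and \eqref{eq:a-sums} yield
\[
 |\Gamma_z(\xi)-1|\le e^{17\lambda}-1,
 \qquad
 |\Gamma_z(\xi)|\le e^{-\lambda/4}.
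\]
These bounds also hold at $z=\rho$.  Use the first when $\lambda\le1$ and the
second when $\lambda>1$.
\end{proof}

Put $\eta_0=2^{-11}$ and
\[
 G^\sharp f=\sup\bigl\{|G_zf|:\ z=\rho e^{i\sigma t},\
 0<\rho<1,\ |t|\le\eta_0\bigr\}.
\]

\begin{proposition}[complex Gaussian maximal inequality]
\label{prop:complex}
For every $d\ge1$ one has $\|G^\sharp f\|_2\lesssim\|f\|_2$.
\end{proposition}

\begin{proof}
Write $\rho=e^s/(1+e^s)$, and let $\rho_k$ be the value at $s=k\eta_0$,
$k\in\Z$.  Then $\rho_k/\sigma_k=e^{k\eta_0}$, where $\sigma_k=1-\rho_k$.  On
the interval $k\eta_0\le s\le(k+1)\eta_0$ we have
\[
 \frac{d\rho}{ds}=\rho\sigma=\frac{e^s}{(1+e^s)^2}\le2\rho_k\sigma_k.
\]
So if $\rho_k\le\rho\le\rho_{k+1}$ and $z=\rho e^{i\sigma t}$ with
$|t|\le\eta_0$, then
\[
 |z-\rho_k|\le\eta_0\rho\sigma+(\rho-\rho_k)\le4\eta_0\rho_k\sigma_k,
\]
which is half the radius of $D_{\rho_k}$.  Let
$\zeta_k(\theta)=\rho_k+2^{-8}\rho_k\sigma_ke^{2\pi i\theta}$ run over the
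boundary of that disc.  Cauchy's formula gives, at each point of $\Z^d$,
\[
 |G_zf-G_{\rho_k}f|\le2\int_0^1|G_{\zeta_k(\theta)}f-G_{\rho_k}f|\,d\theta.
\]
Consequently
\[
 G^\sharp f\le\sup_{0<\rho<1}|G_\rho f|
 +2\left(\sum_{k\in\Z}\int_0^1
 |G_{\zeta_k(\theta)}f-G_{\rho_k}f|^2\,d\theta\right)^{1/2}.
\]
Proposition~\ref{prop:real} bounds the first term.  By Plancherel's theorem
and Lemma~\ref{lem:multiplier}, the squared $\ell^2$ norm of the second is at
most a constant times
\[
 \|f\|_2^2\,\sup_{b>0}\sum_{k\in\Z}
 \min\bigl(be^{k\eta_0},b^{-1}e^{-k\eta_0}\bigr)^2\lesssim\|f\|_2^2.
 \qedhere
\]
\end{proof}

\section{The saddle parameter and the size of the ball}
\label{sec:count}

For $0<\rho<1$ let $X$ be an integer-valued random variable with
$\Prob(X=k)=\rho^{k^2}/h(\rho)$, and let $Y=\sigma X^2$.

\begin{lemma}[moments and characteristic function]
\label{lem:moments}
Uniformly in $0<\rho<1$,
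\begin{equation}
 \E Y\simeq\rho,\qquad\Var Y\simeq\rho,\qquad\E Y^3\simeq\rho.
 \label{eq:moments}
\end{equation}
Moreover, there are absolute constants $c>0$ and $0<\eta\le\eta_0$ such that
\begin{equation}
 \frac{|h(\rho e^{i\sigma t})|}{h(\rho)}\le e^{-c\rho t^2},
 \qquad|t|\le\eta.
 \label{eq:characteristic}
\end{equation}
\end{lemma}

\begin{proof}
The three quantities in \eqref{eq:moments}, divided by $\rho$, are positive
and continuous on $(0,1)$.  It suffices to show that they have positive finite
limits at both ends.  As $\rho\to0$, the terms $k=\pm1$ give
$\E Y^j/\rho\to2$ for $j=1,2,3$, so all three limits equal $2$.  As
$\rho=e^{-\tau}\to1$, we have $\sigma/\tau\to1$, and Riemann sums of mesh
$\sqrt\tau$ give
\[
 \E Y^j\longrightarrow\frac1{\sqrt\pi}\int_\R s^{2j}e^{-s^2}\,ds.
\]
The three limits are then $\frac12$, $\frac12$ and $\frac{15}8$.

The left side of \eqref{eq:characteristic} is $|\E e^{itY}|$.  Let $Y'$ be an
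independent copy of $Y$.  Since $\cos s\le1-s^2/2+|s|^3/6$ and
$|Y-Y'|^3\le Y^3+Y'^3$,
\[
 |\E e^{itY}|^2=\E\cos\bigl(t(Y-Y')\bigr)
 \le1-t^2\Var Y+\tfrac13|t|^3\,\E Y^3.
\]
By \eqref{eq:moments}, this is at most $1-2c\rho t^2\le e^{-2c\rho t^2}$ for
$|t|\le\eta$, if $c$ and $\eta$ are small enough.
\end{proof}

By \eqref{eq:moments}, the continuous function $\rho\mapsto\E X^2$ is
comparable to $\nu$, so it takes every positive value.  For each $n\ge1$ we
fix a \emph{saddle parameter} $\rho=\rho(d,n)$ with $d\,\E X^2=n$.  Then
\begin{equation}
 \nu\simeq\frac nd,\qquad N=\frac{d\nu}{1+\nu}\simeq\min(n,d).
 \label{eq:saddle}
\end{equation}

\begin{proposition}[lower bound for the lattice count]
\label{prop:count}
There is an absolute integer $n_0\ge1$ such that, for $n,d\ge n_0$ and
$\rho=\rho(d,n)$,
\[
 h(\rho)^d\lesssim\sqrt N\,\rho^n|B_n|.
\]
\end{proposition}

\begin{proof}
Let $S$ be the sum of $d$ independent copies of $X^2$, and let $r(m)$ be the
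number of $y\in\Z^d$ with $|y|^2=m$.  Thus $\Prob(S=m)=\rho^mr(m)/h(\rho)^d$.
The variable $\sigma(S-n)$ is a sum of $d$ independent copies of $Y-\E Y$.
By \eqref{eq:moments}, its variance is $V\simeq N$, and
$\E|Y-\E Y|^3\le2\,\E Y^3\lesssim\rho$.  The error in \eqref{eq:berry-esseen}
is therefore at most $C_1N^{-1/2}$ with $C_1$ absolute.  Since
$\Phi'\ge1/5$ on $[-1,0]$,
\[
 \Prob\bigl(-L<\sigma(S-n)\le0\bigr)
 \ge\frac L{5\sqrt V}-\frac{2C_1}{\sqrt N},
 \qquad0<L\le\sqrt V.
\]
Fix an absolute constant $L$ for which the right side is at least $N^{-1/2}$.
By \eqref{eq:saddle}, we can then fix $n_0$ so that $\sqrt V\ge L$ whenever
$n,d\ge n_0$.  With $I$ the set of integers $m\ge0$ in $(n-L/\sigma,n]$, we
have shown that
\[
 h(\rho)^d\le\sqrt N\sum_{m\in I}\rho^mr(m).
\]
It remains to bound the last sum by a constant times $\rho^n|B_n|$.

If $n\ge d/2$, then $\rho\gtrsim1$ by \eqref{eq:saddle}.  As
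$\log(1/\rho)\le\sigma/\rho$, every $m\in I$ satisfies
$\rho^{m-n}\le e^{L/\rho}\lesssim1$, and the bound follows.

If $n<d/2$, then \eqref{eq:saddle} gives $\sigma\gtrsim1$ and
$n/d\lesssim\rho$.  In particular, $I$ is an interval of bounded length.  Let
$0\le m<n$.  A lattice point with $|y|^2=m$ has at least $d-m\ge d/2$ zero
coordinates.  Changing one of them to $\pm1$ produces a point of squared norm
$m+1$, and each such point arises in at most $m+1\le n$ ways.  Hence
$d\,r(m)\le n\,r(m+1)$, and so $\rho^mr(m)\lesssim\rho^{m+1}r(m+1)$.  Iterating
a bounded number of times gives
$\sum_{m\in I}\rho^mr(m)\lesssim\rho^nr(n)\le\rho^n|B_n|$.
\end{proof}

\section{Proof of the \texorpdfstring{$\ell^p$}{lp} theorem}
\label{sec:assembly}

\subsection{The band-limited majorant}

With $\eta$ as in Lemma~\ref{lem:moments}, define
\begin{equation}
 F(s)=\int_{-\eta}^{\eta}\frac{1-|t|/\eta}{1+t^2}\,e^{its}\,dt,
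 \qquad s\in\R.
 \label{eq:majorant}
\end{equation}
The function $(1-|t|/\eta)_+$ is the Fourier transform of a Fej\'er kernel
$\mathcal K\ge0$, and $\int_\R(1+t^2)^{-1}e^{its}\,dt=\pi e^{-|s|}$.  Hence
\begin{equation}
 F(s)=\pi\int_\R\mathcal K(v)e^{-|s-v|}\,dv
 \ge e^{-|s|}\,\pi\int_\R\mathcal K(v)e^{-|v|}\,dv
 =F(0)e^{-|s|},
 \label{eq:majorant-lower}
\end{equation}
and $F(0)$ is a positive absolute constant.

Let $n,d\ge n_0$ and $\rho=\rho(d,n)$.  For $|u|\le\eta\sqrt N$ put
\[
 T_{n,u}f(x)=\sum_{y\in\Z^d}g_\rho(y)\,e^{i\sigma|y|^2u/\sqrt N}f(x-y),
\]
and put $T_{n,u}=0$ for all other real $u$.  Note that $\rho$, $\sigma$ and
$N$ depend on $n$.  Finally, let
\[
 T_u^*f=\sup_{n\ge n_0}|T_{n,u}f|.
\]

\begin{proposition}[pointwise domination]
\label{prop:domination}
If $d\ge n_0$ and $f\ge0$ is bounded, then
\[
 \sup_{n\ge n_0}M_nf\lesssim\int_\R T_u^*f\,du.
\]
\end{proposition}

\begin{proof}
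Fix $n\ge n_0$.  If $|y|^2\le n$, then $\rho\le e^{-\sigma}$ and
\eqref{eq:majorant-lower} give
\[
 \rho^{n-|y|^2}\le e^{-\sigma(n-|y|^2)}\lesssim F\bigl(\sigma(|y|^2-n)\bigr).
\]
Since $F$ is positive everywhere, Proposition~\ref{prop:count} shows that, for
all $y\in\Z^d$,
\[
 \frac{\one_{B_n}(y)}{|B_n|}
 \lesssim\frac{\rho^{|y|^2-n}}{|B_n|}F\bigl(\sigma(|y|^2-n)\bigr)
 \lesssim\sqrt N\,g_\rho(y)F\bigl(\sigma(|y|^2-n)\bigr).
\]
Multiply by $f(x-y)\ge0$, sum over $y$, and insert \eqref{eq:majorant}.  The
sum and the integral converge absolutely, so
\[
 M_nf(x)\lesssim\sqrt N\int_{-\eta}^{\eta}
 \left|\sum_{y\in\Z^d}g_\rho(y)e^{it\sigma|y|^2}f(x-y)\right|dt.
\]
After the substitution $t=u/\sqrt N$, the right side becomes
$\int_\R|T_{n,u}f(x)|\,du$.
\end{proof}

\subsection{Interpolation and the remaining cases}

\begin{proposition}[decay in the oscillation parameter]
\label{prop:decay}
For $d\ge n_0$, $u\in\R$ and $1<p\le2$,
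\[
 \|T_u^*f\|_p\lesssim p'e^{-c(p-1)u^2}\|f\|_p,
\]
where $c$ is the constant in \eqref{eq:characteristic}.
\end{proposition}

\begin{proof}
We first prove the two estimates in \eqref{eq:two-bounds}.  Taking absolute
values in the kernel gives $|T_{n,u}f|\le G_\rho|f|$.  By
Proposition~\ref{prop:real},
\[
 \|T_u^*f\|_q\le q'\|f\|_q,\qquad1<q<\infty.
\]
Next, suppose that $t=u/\sqrt N$ satisfies $|t|\le\eta$, and let
$z=\rho e^{i\sigma t}$.  Then $T_{n,u}=(h(z)/h(\rho))^dG_z$.  Since
$d\rho t^2=u^2$, the bound \eqref{eq:characteristic} gives
$|T_{n,u}f|\le e^{-cu^2}G^\sharp f$.  This inequality is trivial when
$|t|>\eta$.  By Proposition~\ref{prop:complex},
\[
 \|T_u^*f\|_2\lesssim e^{-cu^2}\|f\|_2.
\]
Now take $q=2p/(p+1)$ and $\theta=p-1$.  Then $q'=2p'$ and
$1/p=(1-\theta)/q+\theta/2$, and interpolation gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Avg_t=M_{\lfloor t^2\rfloor}$ and $|M_nf|\le M_n|f|$, it suffices to
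bound $\sup_{n\ge0}M_nf$ for $f\ge0$.  Let $1<p\le2$.  For $d<n_0$ we use
\eqref{eq:fixed-dimension}.  For $d\ge n_0$, each of the operators
$M_0,\dots,M_{n_0-1}$ is a contraction on $\ell^p$.  For the other radii,
Propositions~\ref{prop:domination} and \ref{prop:decay} and Minkowski's
inequality give
\[
 \left\|\sup_{n\ge n_0}M_nf\right\|_p
 \lesssim p'\|f\|_p\int_\R e^{-c(p-1)u^2}\,du
 \lesssim(p')^{3/2}\|f\|_p.
\]
This proves the theorem for $1<p\le2$.  The maximal operator has norm $1$ on
$\ell^\infty$, and interpolation with the case $p=2$ covers $2<p\le\infty$.
\end{proof}

\end{document}
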